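\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ee}{{\rm e}}
\newcommand{\sgn}{{\rm sgn}}
\begin{document}
\title{The Pairing Gap of Widely Separated Composite Fermion Metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two composite fermion metals a large distance $d$ apart are unstable to interlayer pairing. The zero-temperature gap has been estimated as $1/(d^2\ln^6d)$ and, more recently, as $1/d^2$. We analyze the Eliashberg equations with the self-energy and the full dependence of both transverse gauge propagators on $qd$, and prove that $\Delta(0)\propto1/(d^2\ln^3d)$. The coefficient is independent of the composite fermion mass, and the gap function tends to a universal scaling form. The net interlayer interaction is attractive at every frequency, and the logarithms come from the mass enhancement. The condensation energy falls off as $1/(d^4\ln^5d)$. This law and the scale of the gap persist when pairing is fed back self-consistently into the gauge propagators.
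\end{abstract}

\maketitle

At an even-denominator filling $1/\tilde\phi$ of the lowest Landau level, electrons bound to $\tilde\phi$ flux quanta \cite{jain} see no average magnetic field and can form a Fermi sea. In the theory of Halperin, Lee, and Read (HLR) this composite fermion metal is coupled to an overdamped transverse gauge field \cite{hlr}. For Coulomb interactions the gauge field makes the effective mass diverge logarithmically at low energy, with a coefficient that does not depend on short-distance physics \cite{hlr,sh}.

When two such metals are a distance $d$ apart, the out-of-phase gauge field attracts fermions in opposite layers and the in-phase field repels them \cite{neb}. Bonesteel, McDonald, and Nayak (BMN) argued from the Eliashberg equations that the attraction wins at every $d$ \cite{bmn}. Taking the gap to be independent of frequency, they estimated $\Delta(0)\propto1/(d^2\ln^6d)$. The instability was later recovered by renormalization group methods \cite{sodemann,mmss}, and the pairing channel has been studied numerically \cite{msr} and in the random-phase approximation \cite{channel}. The closest work to ours is that of Deng, Mendoza, and Bonesteel (DMB) \cite{dmb}; see also \cite{wang}. They solved a frequency-dependent gap equation without the self-energy, and found $\Delta(0)\propto1/d^2$ with a gap function that changes sign. A conference abstract reports solutions that include the self-energy, but states no law for the dependence on $d$ \cite{aps}.

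In this Letter we determine the large-$d$ limit of the Eliashberg theory exactly. It differs from both earlier laws:
\begin{equation}
\Delta(0)=\left[\frac{\pi^3\Delta_\infty(0)}{81\sqrt3}+o(1)\right]
\frac{e^2}{\tilde\phi^2\epsilon k_F\,d^2\ln^3(k_Fd)} .
\label{main}
\end{equation}
Here $\Delta_\infty(0)$ is a pure number, the gap of the model with interaction $|\Omega|^{-1/3}$ (the $\gamma$ model at $\gamma=1/3$ \cite{ac}). We also find the condensation energy, with and without the feedback of pairing on the gauge fields. Once the equations of the theory are written down we make no further approximation.

Consider balanced layers with no tunneling or disorder, each with Fermi wavevector $k_F$ and velocity $v_F=k_F/m^*$. Like BMN, we retain the current-current interaction mediated by the transverse fields $a^\pm=(a^{(1)}\pm a^{(2)})/\sqrt2$. In the normalization of HLR their propagators are
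\begin{equation}
D_\pm(q,i\Omega)=\left[\frac{e^2q\,(1\pm\ee^{-qd})}{2\pi\tilde\phi^2\epsilon}+\frac{k_F|\Omega|}{2\pi q}\right]^{-1}.
\label{prop}
\end{equation}
For small and large $qd$ these reduce, up to numerical factors, to the forms in \cite{bmn}. Averaging over the Fermi surface gives the couplings
\begin{equation}
\lambda_\pm=\frac{v_F}{4\pi^2}\int_0^{2k_F}\!dq\,\sqrt{1-\frac{q^2}{4k_F^2}}\,D_\pm
=g\int_0^X\frac{w(x)\,x\,dx}{f_\pm(x)+s},
\label{lam}
\end{equation}
where $x=qd$, $X=2k_Fd$, $w=\sqrt{1-x^2/X^2}$, $f_\pm=x^2(1\pm\ee^{-x})$, and
\begin{equation}
s=\frac{|\Omega|}{\omega_d},\qquad
\omega_d=\frac{e^2}{\tilde\phi^2\epsilon k_Fd^2},\qquad
g=\frac{\tilde\phi^2\epsilon v_F}{2\pi e^2}.
\end{equation}
We hold $g$ fixed, assume $X\ge2$, and write $L=\ln X$. At zero temperature the $s$-wave Eliashberg equations on the imaginary axis are
\begin{align}
\omega Z(\omega)&=\omega+\frac12\int d\omega'\,
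\frac{[\lambda_-+\lambda_+](\omega-\omega')\;\omega'}{\sqrt{\omega'^2+|\Delta(\omega')|^2}},\nonumber\\
Z(\omega)\Delta(\omega)&=\frac12\int d\omega'\,
\frac{[\lambda_--\lambda_+](\omega-\omega')\;\Delta(\omega')}{\sqrt{\omega'^2+|\Delta(\omega')|^2}}.
\label{eli}
\end{align}
We take $\Delta$ to be even in $\omega$, and combine the contributions of $\pm\omega'$ before integrating. Other angular momenta are treated at the end.

The net pairing interaction $\kappa=\lambda_--\lambda_+$ is
\begin{equation}
\kappa=g\int_0^X\frac{2w\,x^3\ee^{-x}\,dx}{(f_-+s)(f_++s)}
=g\int_0^X\frac{w\,x\,dx}{x^2\sinh x+s\ee^x+s^2\ee^x/2x^2}.
\label{kappa}
\end{equation}
It is attractive at \emph{every} frequency. With $b=\int_0^\infty x\,dx/(x^3+1)=2\pi/(3\sqrt3)$, we have for all $s>0$
\begin{align}
bs^{-1/3}-2-\tfrac12\ln(1+1/s)\le\kappa/g&\le bs^{-1/3},\label{kb}\\
\lambda_+/g&\le L+\tfrac12\ln(1+1/s),\label{lu}\\
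\lambda_+/g\ \ge\ \int_{\sqrt{1+s}}^X\frac{w\,x\,dx}{f_++s}&\ge L-2-\tfrac12\ln(1+s).\label{ll}
\end{align}
The upper bound in (\ref{kb}) holds because the last denominator in (\ref{kappa}) exceeds $x^3+s$. For the lower bound, keep only $x<1$ in $\kappa$ and use $f_-\le x^3$, $f_+\ge x^2$ and $w\ge1-x^2$. Equation (\ref{lu}) follows from $f_+\ge x^2$. In (\ref{ll}) the integrand is at least $1/x-x/X^2-\ee^{-x}/x-s/x^3$, and the integral is read as zero if its lower limit exceeds $X$. Both $\kappa$ and $\lambda_+$ are convex in $s$ and decrease to zero. Differentiating under the integral gives
\begin{equation}
-s\,\partial_s\kappa\le2\kappa,\qquad -s\,\partial_s\lambda_+\le g/2 .
\label{der}
\end{equation}

These bounds explain the result. Fluctuations with $q>1/d$ do not couple the layers, and they contribute the same amount $gL$ to $\lambda_+$ and to $\lambda_-$. The two contributions cancel in the pairing interaction and add in the self-energy. There they give $Z_d=1+2gL$, the single-layer mass enhancement at the frequency $\omega_d$. Pairing sets in where $\kappa$ becomes comparable to $Z_d$, that is, at
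\begin{equation}
\omega_*=s_*\omega_d,\qquad s_*=(b\eta)^3,\qquad \eta=\frac{g}{Z_d}\simeq\frac1{2L}.
\label{scale}
\end{equation}
BMN and DMB kept the logarithm in $\lambda_+$, but the term $gL$ in $\lambda_-$ was among the less singular terms that they dropped. At the gap scale that term is as large as $\lambda_+$. Without it the net interaction becomes repulsive at high frequency, which produces the $\ln^2$ term in the gap equation of BMN and the sign change found by DMB.

To prove that (\ref{scale}) is the correct scale we use the energy. Let $y=\omega/\omega_*$, and let $\hat\kappa(y)$ and $\hat\lambda(y)$ denote $\kappa/Z_d$ and $\lambda_+/Z_d$ at $s=s_*|y|$. With $\Lambda(y)=1+\ln(1+1/s_*|y|)$, Eqs.~(\ref{kb}) and (\ref{lu}) give
\begin{equation}
0\le|y|^{-1/3}-\hat\kappa\le2\eta\Lambda,\qquad
\hat\lambda\le\eta(L+\Lambda),\qquad Z_d^{-1}+2\eta L=1 .
\label{scaled}
\end{equation}
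Define
\begin{equation}
c=\frac{|\omega|}{\sqrt{\omega^2+|\Delta|^2}},\qquad
\psi=\frac{\Delta}{\sqrt{\omega^2+|\Delta|^2}},\qquad
\rho=|\psi|,\qquad \sigma=c\,\sgn\,y .
\end{equation}
By a \emph{state} we mean a pair of even functions $c\ge0$ and $\psi$, with $c^2+|\psi|^2=1$, for which
\begin{equation}
K=\int|y|(1-c)\,dy<\infty .
\end{equation}
Integrals without limits run over the whole line. In a paired state the factor $|\Omega|$ in (\ref{prop}) is replaced by $\omega_*P_\pm(\Omega/\omega_*)$, where
\begin{equation}
P_\pm(y)=\frac12\int dy'\,\bigl[1-\sigma(y')\sigma(y'+y)\pm{\rm Re}\,\psi^*(y')\psi(y'+y)\bigr]
=|y|+\mu(y)\pm R(y).
\label{pol}
\end{equation}
This is the Mattis-Bardeen form \cite{mb}. It applies for $v_Fq\gg Z_d\omega_*$, a condition well satisfied at the relevant momenta $q\gtrsim1/(dL^{3/2})$. In terms of $u=\sgn\,y-\sigma$,
\begin{equation}
\mu(y)=\int_{|y'|>|y|}|u|\,dy'-\frac12\int u(y')u(y'+y)\,dy',\qquad
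R(y)=\frac12{\rm Re}\int\psi^*(y')\psi(y'+y)\,dy'.
\label{mu}
\end{equation}

The energy per area, measured from the metal, is $(m^*/2\pi)Z_d\omega_*^2E$, with
\begin{equation}
E=\frac{K}{Z_d}+\frac12\int(J+I)\,dy .
\label{E}
\end{equation}
We treat two versions of the theory together:
\begin{align}
&\text{fixed propagators:}&J&=2\hat\lambda\mu,&I&=\hat\kappa\,(\mu-R);\label{fix}\\
&\text{self-consistent:}&J&=\sum_\pm\int_{|y|}^{P_\pm}\hat\lambda(t)\,dt,&I&=\int_{|y|}^{P_-}\hat\kappa(t)\,dt.\label{sc}
\end{align}
The first is the spin-chain form of the Eliashberg energy \cite{ya}, and its stationary points obey (\ref{eli}). In the second, $J+I$ is the change in ${\rm Tr}\ln D_\pm^{-1}$ with momenta weighted by $w$, in the spirit of Ubbens and Lee \cite{ul}. Its stationary points obey (\ref{eli}) with the couplings evaluated at $P_\pm$. Since $\hat\lambda$ and $\hat\kappa$ decrease, $J$ and $I$ in (\ref{sc}) never exceed their values in (\ref{fix}).

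Let $I_\infty$ be $I$ with $\hat\kappa$ replaced by $|y|^{-1/3}$, and in each version define
\begin{equation}
V=\frac12\int I_\infty\,dy,\qquad E_\infty=K+V,\qquad W=-\inf E_\infty .
\end{equation}
The two numbers $W$ contain no parameters. We will prove the following.

(i) With fixed propagators and any $X\ge2$, exactly one state with $\Delta>0$ solves (\ref{eli}). Up to a constant phase it is the only minimum of $E$. The same is true of $E_\infty$, whose positive solution we call $\Delta_\infty(y)$.

(ii) In both versions $0<W<\infty$, and as $d\to\infty$
\begin{equation}
\inf E=-W+O\!\left(\frac{\ln^2L}{L}\right).
\label{energy}
\end{equation}

(iii) With fixed propagators, $\Delta(\omega_*y)/\omega_*\to\Delta_\infty(y)$ uniformly on bounded intervals, including $y=0$, and $0<\Delta_\infty(0)<\infty$.

(iv) In both versions, for large $d$, every state with $E\le\frac12\inf E$ satisfies
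\begin{equation}
C^{-1}\omega_*\le\bar\Delta\le C\omega_*,\qquad
\bar\Delta\equiv\frac1\pi\int d\omega\,\frac{|\Delta|^2}{\omega^2+|\Delta|^2}.
\label{bar}
\end{equation}

Throughout, $C$ denotes a constant that may depend on $g$ but not on $d$ or on the state. The quantity $\bar\Delta$ equals $\Delta$ for a constant gap, and $\pi\bar\Delta=\omega_*P_+(0)$ measures the Meissner screening of $a^+$.

We begin with estimates that hold for every state. Write $N=\int\rho^2dy$. Because $|u|=1-c\le1$, we have $\int|u|\,dy\le2\sqrt K$. Using also $\rho^2\le2|u|$ and the fact that $u$ is odd,
\begin{equation}
\int\mu\,dy=2K,\quad \mu\le\frac32\int|u|\,dy\le3\sqrt K,\quad
|R|\le\frac N2\le2\sqrt K,\quad \int|y|\rho^2dy\le2K .
\label{basic}
\end{equation}
Replacing $\psi$ by $\rho$ leaves $K$, $N$ and $\mu$ unchanged, and replaces $R$ by a function that is at least $|R|$. At fixed $\mu$, $J$ is even and concave in $R$, while $I$ and $I_\infty$ decrease with $R$. The replacement therefore cannot raise $E$ or $E_\infty$, and from now on we take $\psi=\rho$.

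Put $\sigma=\cos\theta$ and $\rho=\sin\theta$. Then $P_\pm=\int dy'\sin^2\frac12[\theta(y')\pm\theta(y'+y)]$, and the Cauchy-Schwarz inequality gives
\begin{equation}
P_+P_-\ge\left(\frac12\int dy'\,[\sigma(y'+y)-\sigma(y')]\right)^2=y^2 .
\label{product}
\end{equation}
In particular $\mu=\frac12(P_++P_-)-|y|\ge0$. This inequality is what controls the feedback. With $s=s_*|y|$ and $r=s_*\mu$, it implies $(f_++s_*P_+)(f_++s_*P_-)\ge(f_++s)^2+2f_+r$. Doing the $t$ integrals in (\ref{sc}) and using $\ln(1+v)\ge v/(1+v)$, we find
\begin{equation}
J\ge\frac{\eta}{s_*}\int_0^Xw\,x\ln\left[1+\frac{2f_+r}{(f_++s)^2}\right]dx
\ge2\eta\mu\int_0^X\frac{w\,x\,dx}{f_++2s+2r+s^2/f_+}.
\end{equation}
For $x^2\ge1+3s+2r$ we have $s^2/f_+\le s$, so (\ref{ll}) applies with $3s+2r$ in place of $s$. Hence, in both versions,
\begin{equation}
J\ge2\eta\mu\,\max\bigl\{0,\;L-2-\tfrac12\ln(1+3s_*|y|+2s_*\mu)\bigr\}.
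\label{J}
\end{equation}

To bound the attraction, note that $\int|y-y'|^{-1/3}|y'|^{-5/6}dy'=C|y|^{-1/6}$. The Cauchy-Schwarz inequality with weight $|y/y'|^{5/6}$ then gives a special case of the Stein-Weiss inequality \cite{sw},
\begin{equation}
\iint\frac{\rho_1(y)\rho_2(y')}{|y-y'|^{1/3}}\,dy\,dy'
\le C\left(\int|y|^{2/3}\rho_1^2\,dy\int|y|^{2/3}\rho_2^2\,dy\right)^{1/2}.
\label{schur}
\end{equation}
Both $I$ and $I_\infty$ are at least $-\frac32|y|^{-1/3}R$, because $|y|-P_-\le R$ and the mean of $t^{-1/3}$ over $[P,|y|]$ is at most $\frac32|y|^{-1/3}$. H\"older's inequality gives $\int|y|^{2/3}\rho^2dy\le N^{1/3}(2K)^{2/3}$. Together with $J\ge0$ this yields
\begin{equation}
V\ge-CN^{1/3}K^{2/3}\ge-CK^{5/6},\qquad E\ge K/Z_d-CK^{5/6}.
\label{crude}
\end{equation}
Thus $W<\infty$.

We also need a way of folding the energy onto $y>0$. Write $c'=c(y')$ and $\rho'=\rho(y')$. For an even, locally integrable kernel $\zeta$ that decreases to zero with $|y|$,
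\begin{equation}
\frac12\int\zeta\mu\,dy=\int_0^\infty\!\!\int_0^\infty B\,(1-cc')\,dy\,dy',\qquad
B=\tfrac12[\zeta(y-y')-\zeta(y+y')]\ge0 .
\label{fold}
\end{equation}
When $\zeta$ is the indicator of $[-t,t]$, this follows by dividing the absolutely convergent double integral defined by (\ref{pol}) into quadrants. A general $\zeta$ is a positive superposition of such indicators.

We now prove (i), treating finite $d$ and the limit together. With fixed propagators the energy is
\begin{equation}
2z\int_0^\infty y(1-c)\,dy+\int_0^\infty\!\!\int_0^\infty\bigl[B(1-cc')-A\rho\rho'\bigr]dy\,dy',
\label{half}
\end{equation}
where $A=\frac12[\hat\kappa(y-y')+\hat\kappa(y+y')]>0$. For $E$ we have $z=1/Z_d$ and $\zeta=\hat\kappa+2\hat\lambda$. For $E_\infty$ we set $z=1$ and $\zeta=\hat\kappa=|y|^{-1/3}$. In either case $z+\zeta\le C(1+|y|^{-1/3})$, by (\ref{scaled}) and $\ln(1+v)\le3v^{1/3}$.

The metal is never the minimum. Take $c=\frac12$ for $|y|<t$ and $c=1$ elsewhere. Then $K=t^2/2$, both $\mu$ and $R$ vanish for $|y|>2t$, and $\mu-R=-\frac14\min(|y|,2t-|y|)$ for $|y|<2t$. Hence
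\begin{equation}
V=-\tfrac9{20}\,(2^{2/3}-1)\,t^{5/3}.
\end{equation}
By (\ref{scaled}), $E-V=O(t^2\ln(1/t))$ at fixed $d$. So $E$ and $E_\infty$ are negative for small $t$. The self-consistent energies are no higher, and so $W>0$ in both versions.

A minimum of (\ref{half}) exists. By (\ref{crude}) a minimizing sequence has bounded $K$. Pass to a subsequence on which $c$ and $\rho$ converge weakly as bounded functions. On bounded squares the double integrals converge, since their kernels are integrable. The positive terms are therefore lower semicontinuous. The term containing $A$ converges, since (\ref{schur}) makes its tails uniformly small. The limit obeys $c^2+\rho^2\le1$, and raising $c$ to $\sqrt{1-\rho^2}$ can only lower (\ref{half}).

At the minimum $\rho$ is not identically zero, so both of the fields
\begin{equation}
\Phi(y)=\int_0^\infty A\rho'\,dy',\qquad h(y)=zy+\int_0^\infty Bc'\,dy'
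\end{equation}
are positive. Varying $\theta$ then excludes the endpoints $0$ and $\pi/2$, and gives
\begin{equation}
\frac hc=\frac\Phi\rho=\sqrt{h^2+\Phi^2},\qquad \frac{\Delta}{\omega_*}=\frac{\Phi}{h/y}.
\label{EL}
\end{equation}
These are Eqs.~(\ref{eli}), with $Z=Z_dh/y$. By (\ref{basic}) and H\"older's inequality, $\rho$ and $\rho^{2/3}$ are square integrable. The kernel $\hat\kappa$ is square integrable near zero and has an integrable fourth power at infinity. So $\Phi$ is bounded and continuous. The field $h$ is continuous, and
\begin{equation}
h\le zy+\int_0^y\zeta\,dt\le C(y+y^{2/3}).
\label{hb}
\end{equation}

For uniqueness we use a standard inequality of Picone type \cite{bo}. Let $(c,\rho)$ be any positive solution of (\ref{EL}), and let $(\tilde c,\tilde\rho)$ be any state. Insert $2\tilde\rho\tilde\rho'\le\tilde\rho^2\rho'/\rho+\tilde\rho'^2\rho/\rho'$, and the same inequality for $\tilde c$, into the difference of the two energies. This gives
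\begin{align}
E[\tilde c]-E[c]&\ge\int_0^\infty\left[2zy(c-\tilde c)+(c^2-\tilde c^2)\left(\frac{h-zy}{c}-\frac\Phi\rho\right)\right]dy\nonumber\\
&=z\int_0^\infty\frac{y\,(c-\tilde c)^2}{c}\,dy .
\label{stab}
\end{align}
All terms converge absolutely, since $\sqrt{h^2+\Phi^2}$ grows at most linearly. Any positive solution is thus a minimum, and the minimizing $c$ is unique. Since $A>0$, a phase of $\psi$ that is not constant would raise the energy. This proves (i).

We turn to (ii), and from here on take $d$ large. The difficulty is that the mass enhancement decreases at high frequency, so the scaled couplings do not converge uniformly. We handle this by truncation. For $Y\ge1$, let a superscript $Y$ refer to the state obtained by setting $\rho=0$ for $|y|>Y$. We claim that in both versions
\begin{equation}
|V-V^Y|\le C(1+K)^{7/6}\,Y^{-1/6}.
\label{trunc}
\end{equation}
By (\ref{product}) and (\ref{basic}), both $P_-$ and $P_-^Y$ are at least $y^2/(|y|+5\sqrt K)$. Therefore
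\begin{equation}
|I_\infty-I_\infty^Y|\le C(1+K)^{1/6}\max(|y|^{-1/3},|y|^{-2/3})\,\bigl(|\mu-\mu^Y|+|R-R^Y|\bigr).
\end{equation}
From (\ref{mu}), $|\mu-\mu^Y|\le2K/Y$ and $\int|\mu-\mu^Y|\,dy\le4K$. Splitting the integral at $|y|=Y$, the weighted integral of $|\mu-\mu^Y|$ is at most $CKY^{-1/3}$. The Cauchy-Schwarz inequality gives $|R-R^Y|\le CK^{3/4}Y^{-1/2}$, which we use for $|y|<1$. Equation (\ref{schur}) gives $\int|y|^{-1/3}|R-R^Y|\,dy\le CK^{11/12}Y^{-1/6}$, which we use for $|y|>1$. Adding these bounds proves (\ref{trunc}).

Now take any state with $E\le0$. By (\ref{crude}),
\begin{equation}
K\le CL^6 .
\label{K6}
\end{equation}
Choose $Y=L^{48}$, so that $|V-V^Y|\le C/L$. Let $\alpha$ stand for $C\ln L/L$, and set $\tilde K=\frac12\int_{|y|\le2Y}\mu\,dy$. We have $c\le c^Y$, and $\mu^Y$ vanishes for $|y|>2Y$. Applying (\ref{fold}) to the indicator of $[-2Y,2Y]$ therefore gives $K^Y\le\tilde K\le K$. For $|y|\le2Y$ the logarithm in (\ref{J}) is at most $C\ln L$. Since $Z_d^{-1}+2\eta L=1$,
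\begin{equation}
\frac K{Z_d}+\frac12\int J\,dy\ge(1-\alpha)\tilde K .
\label{step1}
\end{equation}

Next, $P_--|y|\le\mu$, and the bounds $2\eta\Lambda$ and $|y|^{-1/3}$ on $|y|^{-1/3}-\hat\kappa$ both decrease with $|y|$. It follows that
\begin{equation}
I-I_\infty\ge-\mu\,\min(2\eta\Lambda,|y|^{-1/3}).
\end{equation}
For $|y|>2Y$ the second bound contributes at most $CKY^{-1/3}\le C/L$ to the integral. For $|y|\le2Y$ we use the first bound, together with
\begin{equation}
\Lambda\le C\ln L+\max(0,-\ln|y|),\qquad
\mu\le3\sqrt{K^Y}+\frac{3K}{2Y}\le C(1+\tilde K).
\label{Lam}
\end{equation}
The result is $\frac12\int I\,dy\ge V-\alpha(1+\tilde K)$. Combining this with (\ref{step1}) and (\ref{trunc}) gives $E\ge(1-\alpha)K^Y+V^Y-\alpha$. Since $V^Y\ge-C(K^Y)^{5/6}$ and $E\le0$, we conclude that
\begin{equation}
K^Y\le C,\qquad E\ge E_\infty^Y-\alpha\ge-W-\alpha .
\label{lower}
\end{equation}

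For the opposite bound, start from a state with $E_\infty\le-W+1/L$. It has $K\le C$. Truncate it at the same $Y$, which changes $V$ by at most $C/L$ and does not raise $K$. For the truncated state, (\ref{scaled}) gives
\begin{equation}
J\le2\eta(L+\Lambda)\mu,\qquad I-I_\infty\le2\eta(\Lambda+1)R .
\end{equation}
In the second inequality we used $|y|-P_-\le R$ and the fact that the mean of $\Lambda$ over $[P,|y|]$ is at most $\Lambda(y)+1$. Both $\mu$ and $R$ are bounded, and $\int\mu\,dy\le C$. The Cauchy-Schwarz inequality gives $\int R\,dy=\frac12(\int\rho\,dy)^2\le C\ln Y$. With (\ref{Lam}), the truncated state therefore has $E\le-W+C\ln^2L/L$. This completes the proof of (ii). In physical units the condensation energy per area is
\begin{equation}
{\cal E}_c=\bigl[W+o(1)\bigr]\,\frac{\pi^4}{2\cdot3^9}\,
\frac{e^2}{\tilde\phi^2\epsilon k_F\,d^4\ln^5(k_Fd)} .
\label{cond}
\end{equation}
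Feedback changes only the number $W$, and cannot decrease it.

Statement (iv) follows at once. If $E\le\frac12\inf E$, then (\ref{lower}) gives $V^Y\le-W/4$ and $K^Y\le C$. By (\ref{crude}) this forces $N\ge1/C$. On the other hand $N\le4\sqrt{K^Y}+2K/Y\le C$. Since $\bar\Delta=\omega_*N/\pi$, this is (\ref{bar}).

It remains to prove (iii). Label the minima of $E$ and $E_\infty$ by $d$ and $\infty$. By (\ref{energy}) and (\ref{lower}), the truncated minimum of $E$ has $E_\infty^Y\to-W$. Applying (\ref{stab}) to $E_\infty$ gives $\int_0^Yy(c_d-c_\infty)^2dy\to0$. Hence $c_d\to c_\infty$ and $\rho_d\to\rho_\infty$ in mean square on bounded intervals.

Fix $y_0\ge1$, and let $0\le y\le y_0$ and $t_2\ge2y_0$. By the Cauchy-Schwarz inequality, (\ref{K6}) and (\ref{lower}), the part of $\Phi_d$ that comes from $y'>t_2$ is at most $Ct_2^{-1/3}+CL^3Y^{-1/3}$. On $y'<t_2$, both $\hat\kappa$ and $\rho_d$ converge in mean square. So $\Phi_d\to\Phi_\infty$ uniformly on $[0,y_0]$. Since $\Phi_\infty$ is positive and continuous, (\ref{hb}) and $c\le h/\Phi$ now give
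\begin{equation}
c_d(y)\le Cy^{2/3}\qquad(y>0),
\label{c23}
\end{equation}
uniformly for large $d$, and likewise for $c_\infty$.

To control $h/y$ down to $y=0$, write $\zeta$ as a superposition of indicators and let $n(t)=-\partial_t\zeta(t)$. Then
\begin{equation}
\frac{h(y)}y=z+\zeta(t_2)+\int_0^{t_2}n\,\bar c\,dt-\int_{t_2}^\infty n\,(1-\bar c)\,dt,\qquad
\bar c(t,y)=\frac1{2y}\int_{|t-y|}^{t+y}c'\,dy'.
\label{hy}
\end{equation}
By (\ref{der}), $n_d\le2t^{-4/3}+\eta/t$. By (\ref{c23}), $\bar c\le Ct^{2/3}$ for all $y$. The region $t<t_1<1$ therefore contributes at most $Ct_1^{1/3}$. The last integral in (\ref{hy}) is at most $(C/t_2)\int(1-c)\,dy\le C/t_2$.

On the remaining interval $[t_1,t_2]$, Eqs.~(\ref{ll}) and (\ref{scaled}) show that $z_d+\zeta_d\to1+t^{-1/3}$. These functions are convex on $t>0$, so $n_d\to n_\infty$ uniformly there. Exchanging the order of integration also gives
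\begin{equation}
\int_{t_1}^{t_2}|\bar c_d-\bar c_\infty|\,dt\le\int_0^{t_2+y_0}|c_d-c_\infty|\,dy\to0 .
\end{equation}
Letting $d\to\infty$ and then $t_1\to0$ and $t_2\to\infty$, we find that $h_d/y\to h_\infty/y\ge1$ uniformly on $(0,y_0]$. As $y\to0$, $\bar c\to c(t)$, and dominated convergence shows that each $h/y$ has a finite limit. Equation (\ref{EL}) now proves (iii), and (\ref{main}) follows from (\ref{scale}).

With fixed propagators the same results hold in every fixed angular momentum channel $l$ once $d$ is large. The only change is that $\kappa$ in the pairing term becomes $\kappa_l$, which has an extra factor $\cos[2l\sin^{-1}(x/X)]$ in (\ref{kappa}). Both $f_\pm$ increase with $x$. Comparing the first denominator in (\ref{kappa}) with its value at $x=1$ shows that the mean of $x^2$ under that integrand is bounded uniformly in $s$ and $X$. Hence
\begin{equation}
(1-Cl^2/X^2)\,\kappa\le\kappa_l\le\kappa .
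\end{equation}
For large $d$ the kernel $A$ stays positive and has the same limit, and $E$ is raised by at most $Cl^2X^{-2}K^{5/6}$. The proofs are otherwise unchanged. In particular (\ref{main}) applies to the $p$-wave channel favored in \cite{msr,channel}.

The limiting equation for $\Delta_\infty$ is the one that BMN solved numerically with $a^+$ omitted. They reported $\Delta_\infty(0)\simeq8.4$, a value we have not recomputed. Using it for total filling $\nu=1$, where $\tilde\phi=2$ and $1/k_F$ is the magnetic length $l_0$, Eq.~(\ref{main}) becomes
\begin{equation}
\Delta(0)\simeq0.46\,\frac{e^2}{\epsilon l_0}\,\frac{(l_0/d)^2}{\ln^3(d/l_0)},\qquad d\to\infty .
\end{equation}

In summary, the Eliashberg gap of two widely separated composite fermion metals exceeds the estimate of BMN by a factor of order $\ln^3d$, and falls below the $1/d^2$ law by the same factor. The mass $m^*$ drops out of both the gap and the condensation energy. These are theorems about Eqs.~(\ref{lam}), (\ref{eli}) and (\ref{E}), which omit vertex corrections and the less singular density interactions. Vertex corrections have no small parameter at the scale $\omega_*$. We expect them to change the numerical coefficients and not the powers, but we have not shown this. With feedback we have obtained the energy and the gap scale $\bar\Delta$, but not the existence or uniqueness of a minimizing gap function. Finally, the expansion is in $1/\ln(k_Fd)$, so it should not be used quantitatively when $d$ is comparable to $l_0$.

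\begin{thebibliography}{99}
\bibitem{jain} J. K. Jain, Phys. Rev. Lett. {\bf 63}, 199 (1989).
\bibitem{hlr} B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B {\bf 47}, 7312 (1993).
\bibitem{sh} A. Stern and B. I. Halperin, Phys. Rev. B {\bf 52}, 5890 (1995).
\bibitem{neb} N. E. Bonesteel, Phys. Rev. B {\bf 48}, 11484 (1993).
\bibitem{bmn} N. E. Bonesteel, I. A. McDonald, and C. Nayak, Phys. Rev. Lett. {\bf 77}, 3009 (1996). We quote the preprint, arXiv:cond-mat/9601112.
\bibitem{sodemann} I. Sodemann, I. Kimchi, C. Wang, and T. Senthil, Phys. Rev. B {\bf 95}, 085135 (2017).
\bibitem{mmss} The method is that of M. A. Metlitski, D. F. Mross, S. Sachdev, and T. Senthil, Phys. Rev. B {\bf 91}, 115111 (2015).
\bibitem{msr} G. M\"oller, S. H. Simon, and E. H. Rezayi, Phys. Rev. Lett. {\bf 101}, 176803 (2008).
\bibitem{channel} H. Isobe and L. Fu, Phys. Rev. Lett. {\bf 118}, 166401 (2017); T. Lotri\v{c} and S. H. Simon, arXiv:2309.08329.
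\bibitem{dmb} H. Deng, L. Mendoza, and N. E. Bonesteel, arXiv:2310.04316.
\bibitem{wang} Z. Wang, I. Mandal, S. B. Chung, and S. Chakravarty, Ann. Phys. (N.Y.) {\bf 351}, 727 (2014).
\bibitem{aps} ``Strong-Coupling Study of Interlayer Pairing in Bilayer Composite Fermion Metals,'' APS March Meeting 2019, abstract A06.14.
\bibitem{ac} A. Abanov and A. V. Chubukov, Phys. Rev. B {\bf 102}, 024524 (2020).
\bibitem{mb} D. C. Mattis and J. Bardeen, Phys. Rev. {\bf 111}, 412 (1958).
\bibitem{ya} E. A. Yuzbashyan and B. L. Altshuler, arXiv:2205.06442; E. A. Yuzbashyan, M. K.-H. Kiessling, and B. L. Altshuler, arXiv:2206.07575.
\bibitem{ul} M. U. Ubbens and P. A. Lee, Phys. Rev. B {\bf 49}, 6853 (1994); see also R. Haslinger and A. V. Chubukov, Phys. Rev. B {\bf 68}, 214508 (2003).
\bibitem{sw} E. M. Stein and G. Weiss, J. Math. Mech. {\bf 7}, 503 (1958).
\bibitem{bo} For the method, see H. Brezis and L. Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).
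\end{thebibliography}

\end{document}
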